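\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ent}{Ent}
\DeclareMathOperator{\dv}{div}

\title{The exact scale of sign-balance for random spherical harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the scale above which a random spherical harmonic of degree $\ell$ on $S^d$ is positive on asymptotically one half of every cap. It is $(\log\ell)^{1/(d-1)}/\ell$, which closes a gap left by Muirhead and Wigman. At $\mu$ times this scale, the largest imbalance between the two signs has order $\mu^{-3/2}$ if $d=2$ and $\mu^{-(d-1)}$ if $d\geq3$.
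\begin{center}{\bf R\'esum\'e}\end{center}
Nous d\'eterminons l'\'echelle au-del\`a de laquelle une harmonique sph\'erique al\'eatoire est positive sur asymptotiquement la moiti\'e de chaque calotte, ainsi que l'ordre du d\'es\'equilibre maximal aux multiples de cette \'echelle.
\end{abstract}

Fix $d\geq2$ and consider the random spherical harmonic of degree $\ell$,
\[
f_\ell(x):=\frac1{\sqrt{n_\ell}}\sum_{m=1}^{n_\ell}a_mY_{\ell,m}(x),\qquad x\in S^d.
\]
The $a_m$ are independent standard Gaussian variables. The $Y_{\ell,m}$ form a basis of the real spherical harmonics of degree $\ell$, orthonormal for the uniform probability measure.

The \emph{defect} of $f_\ell$ on a cap $B(x,r)$ and its \emph{imbalance} at scale $r\in(0,\pi]$ are
\[
D_\ell(x,r):=\frac1{|B(x,r)|}\int_{B(x,r)}\sgn f_\ell,
\qquad
M_\ell(r):=\sup_{x\in S^d}|D_\ell(x,r)|.
\]
Following \cite{MW}, we call $f_\ell$ \emph{sign-balanced above $r_\ell$} if $\sup_{r\geq r_\ell}M_\ell(r)\to0$ in probability. Put
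\[
\bar r_\ell:=\frac{(\log\ell)^{1/(d-1)}}{\ell},
\qquad
\alpha:=\begin{cases}3/2&\text{if }d=2,\\ 1&\text{if }d\geq3.\end{cases}
\]
Our main result is the following.

\begin{theorem}\label{teo}
The harmonics $f_\ell$ are sign-balanced above $r_\ell$ if and only if $r_\ell/\bar r_\ell\to\infty$. More precisely, there are $c,C>0$, depending only on $d$, such that for every fixed $\mu\geq1$
\[
c\,\mu^{-(d-1)\alpha}\leq M_\ell(\mu\bar r_\ell)\leq\sup_{r\geq\mu\bar r_\ell}M_\ell(r)\leq C\mu^{-(d-1)\alpha}
\]
with probability tending to $1$ as $\ell\to\infty$.
\end{theorem}

The same exponent governs the large deviations of the scaling limit of $f_\ell$. This limit is Berry's random wave $F$, the centered stationary Gaussian field on $\R^d$ whose spectral measure is the uniform probability on the unit sphere.

\begin{theorem}\label{teo2}
Let $D_R$ be the mean of $\sgn F$ over a ball of radius $R$. There are $\eps_0,c,C>0$, depending only on $d$, such that for $0<\eps<\eps_0$ and $R\geq R_0(\eps,d)$
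\[
\exp\big(-C\eps^{1/\alpha}R^{d-1}\big)\leq\Pb(D_R\geq\eps)\leq\exp\big(-c\,\eps^{1/\alpha}R^{d-1}\big).
\]
\end{theorem}

The distribution of the sign of Laplace eigenfunctions is a classical subject. Donnelly and Fefferman \cite{DF} proved that on an analytic manifold each sign occupies a positive proportion of any fixed ball, and Nazarov, Polterovich and Sodin \cite{NPS} studied this property on small discs. For random spherical harmonics, the variance and the CLT for the defect of the whole sphere are due to Marinucci and Wigman \cite{MaW1,MaW2} when $d=2$ and to Rossi \cite{Ro} in higher dimension.

The uniform notion of balance used here was introduced by Muirhead and Wigman \cite{MW}. They proved that it holds at scales much larger than $\bar r_\ell$ and that it fails at a small multiple of $(\log\ell)^{1/(2(d-1))}/\ell$. For the probability of a fixed small defect on a cap of radius $R/\ell$, their bounds are $\exp(-c_\eps R^{d-1})$ from above and $\exp(-CR^{2(d-1)})$ from below. They found the exact scale for excursion sets at non-zero levels and left the case of the sign open.

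Theorem \ref{teo} settles this case. Proposition \ref{prop:man} closes the corresponding gap for band-limited waves on closed manifolds, under the assumption on the band made in \cite{MW}. As far as we know, the dependence on $\mu$ and $\eps$ above is new in both directions. We do not know whether $M_\ell(\mu\bar r_\ell)$ has a limit.

For the upper bound we decompose a conditioned Gaussian measure by observing it through Gaussian noise. This device belongs to the theory of nonlinear large deviations \cite{CD}; see Eldan \cite{El} and El Alaoui and Montanari \cite{EM}. A Wiener chaos expansion then shows that the values of any random monochromatic wave are nearly Gaussian given such observations, even very noisy ones. In the plane we also use the bilinear estimate behind Zygmund's restriction theorem \cite{Zy}, applied to a null form as in Klainerman and Machedon \cite{KM}. The lower bound uses three waves meeting at $120$ degrees, a pattern whose sign bias was exploited by Kurlberg, Wigman and Yesha \cite{KWY}, and the second moment method of signal detection \cite{IS}.

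In Section 1 we fix the notation and pass from the sphere to Euclidean space. Sections 2 and 3 are devoted to the upper and the lower bound respectively. All the lemmas are proved in Section 4.

\section{Preliminaries}

The letters $c,C$ denote positive constants which, unless otherwise indicated, depend only on $d$. We write $B_R$ for the closed ball of radius $R$ about the origin of $\R^d$, and $[u]_R$ for the mean of $u$ over $B_R$. The space $L^2(B_R)$ carries the normalised measure.

Let $\sigma$ be the uniform probability on $S^{d-1}$. Let $\Hc$ be the real Hilbert space of those $g\in L^2(\sigma;\mathbb C)$ with $g(-\omega)=\overline{g(\omega)}$, and denote its norm by $|g|$. Set
\[
\Ec g(x):=\int g(\omega)e^{i\omega\cdot x}d\sigma(\omega)=\langle g,k_x\rangle,
\qquad k_x(\omega):=e^{-i\omega\cdot x}.
\]
The function $h=\Ec g$ is real and satisfies $\Delta h=-h$. These functions, with the norm $|g|$, form the Cameron--Martin space of $F$. The covariance function of $F$ is $K:=\Ec1$, and $|K(x)|\leq C(1+|x|)^{-(d-1)/2}$.

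\medskip
\noindent{\bf Two estimates for waves:}\\
The Agmon--H\"ormander inequality \cite{AH} states that, for $g\in L^2(\sigma)$,
\begin{equation}\label{eq:AH}
\int_{B_R}|\Ec g|^2\leq CR\,|g|^2.
\end{equation}
It also applies to the derivatives of $\Ec g$, because $\partial_j\Ec g=\Ec(i\omega_jg)$. By duality and scaling, if $a$ is supported in $B_R$ and $1\leq\rho\leq2$, then
\begin{equation}\label{eq:trace}
\int|\hat a(\rho\omega)|^2d\sigma(\omega)\leq CR\int|a|^2.
\end{equation}
If $d=2$, the map $(\omega,\omega')\mapsto\omega+\omega'$ is almost everywhere two-to-one, with Jacobian $|\omega\wedge\omega'|$. Plancherel's theorem therefore gives
\begin{equation}\label{eq:bil}
\int_{\R^2}\Big|\iint G(\omega,\omega')e^{i(\omega+\omega')\cdot x}d\sigma d\sigma\Big|^2dx
\leq C\iint\frac{|G(\omega,\omega')|^2}{|\omega\wedge\omega'|}\,d\sigma d\sigma.
\end{equation}

\medskip
\noindent{\bf Defect of a shifted field:}\\
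Let $\mathsf N$ be a standard Gaussian variable and put $\Psi(u):=\E\sgn(u+\mathsf N)$. This function is odd, and it is bounded together with all its derivatives. Let $f$ be a centered Gaussian field of unit variance and let $h$ be deterministic. Then
\begin{equation}\label{eq:shift}
\E[\sgn(f+h)]_R=[\Psi(h)]_R,\qquad
\var[\sgn(f+h)]_R\leq\frac1{|B_R|^2}\iint_{B_R^2}|\E f(x)f(y)|\,dx\,dy.
\end{equation}
The inequality follows from the Hermite expansion of $\sgn(\,\cdot+h(x))$ and the Cauchy--Schwarz inequality.

\medskip
\noindent{\bf Scaling:}\\
The covariance of $f_\ell$ at distance $\theta$ is given by Laplace's integral
\begin{equation}\label{eq:laplace}
G_\ell(\cos\theta)=\int(\cos\theta+i\omega_1\sin\theta)^\ell d\sigma(\omega).
\end{equation}
For $|t|\leq1$, the numbers $\cos\theta+it\sin\theta$ and $e^{it\theta}$ lie in the closed unit disc and differ by $O(\theta^2)$. Hence
\begin{equation}\label{eq:power}
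(\cos\theta+it\sin\theta)^\ell=e^{i\ell t\theta}+O(\ell\theta^2).
\end{equation}

Call a continuous centered Gaussian field on $B_R$ \emph{admissible} if its covariance differs from $K(x-y)$ by at most $R^{-2d}$. By \eqref{eq:laplace} and \eqref{eq:power}, the field $z\mapsto f_\ell(\exp_x(z/\ell))$ has covariance $K(z-z')+O(R^2/\ell)$ on $B_R$. So it is admissible if $1\leq R\leq(\log\ell)^2$ and $\ell$ is large. The mean of its sign over $B_R$ equals $D_\ell(x,R/\ell)+O(R^2/\ell^2)$.

Let $\Hc_R\subset\Hc$ be the subspace of polynomials of degree at most $10R$, and let $\Pi$ be the orthogonal projection onto it. Counting dimensions, and applying Taylor's formula to $k_x$, we get for $R\geq1$
\begin{equation}\label{eq:trunc}
\dim\Hc_R\leq CR^{d-1},\qquad |k_x-\Pi k_x|\leq e^{-R}\quad\text{for }x\in B_{2R}.
\end{equation}

\begin{lemma}\label{lemma:coupling}
Let $s>0$ and $R\geq R_0(s)$. Every admissible field $f$ can be coupled with a standard Gaussian vector $\xi$ of $\Hc_R$ so that
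\[
\Pb\big([(f-\Ec\xi)^2]_R\geq s\big)\leq\exp(-R^d).
\]
\end{lemma}

\section{Upper bound}

Three lemmas are needed. Fix a smooth radial function $\chi$ supported in $B_1$ with $\int\chi^2=1$, and put $\chi_L:=L^{-d/2}\chi(\cdot/L)$. We write $I(\xi;Y)$ for mutual information and $\E_{\mathsf N}$ for expectation over $\mathsf N$ alone. In the first lemma, $\xi$ is not assumed to be Gaussian.

\begin{lemma}\label{lemma:gauss}
Let $C_0,\beta>0$ and let $\psi:\R\to[-1,1]$ be continuous. There are $L\geq1/\beta$ and $R_0\geq L$ with the following property. Suppose that $R\geq R_0$, that $\xi$ is a random vector of $\Hc_R$ with $\E|\xi|^2\leq C_0R^{d-1}$, and put $u=\Ec\xi$. Then, on an enlarged probability space, there is a random element $Y$ with $I(\xi;Y)\leq\beta R^{d-1}$ such that the fields
\[
h:=\E(u\mid Y),\qquad v:=\chi_L^2*\var(u\mid Y)
\]
satisfy
\[
\E\Big[\,\big|\E(\psi(u)\mid Y)-\E_{\mathsf N}\psi(h+\sqrt v\,\mathsf N)\big|\,\Big]_R\leq\beta.
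\]
\end{lemma}

The second lemma will control the set where $v$ is small.

\begin{lemma}\label{lemma:rank}
Let $e_1,\dots,e_N$ be orthonormal in $\Hc$, and let $Z$ be the set where $\sum_i(\Ec e_i)^2>1/2$. Then $|Z\cap B_{2R}|\leq CRN$. If $d=2$, then also $|Z|\leq CN^2$.
\end{lemma}

The third lemma bounds the bias that $h$ can produce.

\begin{lemma}\label{lemma:div}
Let $R\geq1$, $\varphi>0$ and $h=\Ec g$, where $g\in\Hc$ and $|g|^2\leq\varphi R^{d-1}$. For every Lipschitz function $q:B_R\to(0,4]$,
\[
\big|[\Psi(qh)]_R\big|\leq C\Big(\varphi^\alpha+R^{-1}+\varphi^{1/2}\big[|\nabla q|^2\big]_R^{1/2}\Big).
\]
\end{lemma}

\begin{proposition}\label{prop:upper}
Let $0<\eps<1$ and $R\geq R_0(\eps)$. Every admissible field $f$ satisfies
\[
\Pb\big([\sgn f]_R\geq\eps\big)\leq\exp\big(-c\,\eps^{1/\alpha}R^{d-1}\big).
\]
\end{proposition}

\begin{proof}
Put $\beta=c_0\eps$ and $\varphi=c_0\eps^{1/\alpha}$, where $c_0\in(0,1)$ will depend only on $d$. Note that $\varphi^\alpha\leq\beta\leq\varphi\leq1$. Let $\psi$ be equal to $-1$ on $(-\infty,-2\beta]$, equal to $1$ on $[-\beta,\infty)$, and linear in between. For all real $f$ and $u$,
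\[
\sgn f\leq\psi(u)+2(f-u)^2/\beta^2.
\]
By Lemma \ref{lemma:coupling}, it is therefore enough to prove that, for large $R$, the set
\[
A:=\{g\in\Hc_R:[\psi(\Ec g)]_R\geq\eps/2\}
\]
has standard Gaussian measure less than $\exp(-\varphi R^{d-1})$. Suppose that this fails.

Write $\ent$ for relative entropy with respect to the standard Gaussian measure of $\Hc_R$. Gaussian laws maximise entropy for given mean and covariance. So, if $\nu$ has mean $m$ and covariance $\Sigma$ with eigenvalues $\lambda_i$, then
\begin{equation}\label{eq:ent}
2\ent(\nu)\geq|m|^2+\sum_i(\lambda_i-1-\log\lambda_i).
\end{equation}
Since $\lambda\geq2\log\lambda$, it follows that
\begin{equation}\label{eq:second}
|m|^2+\tr\Sigma\leq4\ent(\nu)+2\dim\Hc_R.
\end{equation}

Let $\xi$ have the law $\nu$ of a standard Gaussian vector conditioned to lie in $A$. Then $\ent(\nu)\leq\varphi R^{d-1}$, and by \eqref{eq:second} Lemma \ref{lemma:gauss} applies with $C_0=C_0(d)$. The conditional laws $\nu_Y$ of $\xi$ given $Y$ are carried by $A$, and
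\[
\E\ent(\nu_Y)=\ent(\nu)+I(\xi;Y)\leq2\varphi R^{d-1}.
\]
By Markov's inequality, we can fix a value of $Y$ for which
\begin{equation}\label{eq:fixY}
\ent(\nu_Y)\leq6\varphi R^{d-1},\qquad
\eps/2\leq\big[\E_{\mathsf N}\psi(h+\sqrt v\,\mathsf N)\big]_R+3\beta.
\end{equation}
Let $m$ and $\Sigma$ now be the mean and covariance of $\nu_Y$. Then $h=\Ec m$ and $v=\chi_L^2*V$, where $V(x)=\langle\Sigma\Pi k_x,\Pi k_x\rangle$. From \eqref{eq:ent}, \eqref{eq:second} and \eqref{eq:AH} we get $|m|^2\leq12\varphi R^{d-1}$ and $[V]_{2R}\leq C$.

Let $e_1,\dots,e_N$ be orthonormal eigenvectors for all the eigenvalues of $\Sigma$ below $1/2$. By \eqref{eq:ent}, $N\leq C\varphi R^{d-1}$. Let $Z$ be the set of Lemma \ref{lemma:rank}. For $x\in B_{2R}\setminus Z$, \eqref{eq:trunc} gives
\[
V(x)\geq\frac12\Big(|\Pi k_x|^2-\sum_i\Ec e_i(x)^2\Big)\geq\frac15.
\]
So $\chi_L^2*\mathbf 1_{Z\cap B_{2R}}>1/2$ at every point of $B_R$ where $v<1/10$. By Lemma \ref{lemma:rank},
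\begin{equation}\label{eq:smallv}
|\{v<1/10\}\cap B_R|\leq2|Z\cap B_{2R}|\leq C\varphi^\alpha R^d.
\end{equation}

Put $q:=\max(v,1/10)^{-1/2}$. Since $\psi(u)\leq\sgn(u+2\beta)$, on the set $\{v\geq1/10\}$ we have
\[
\E_{\mathsf N}\psi(h+\sqrt v\,\mathsf N)\leq\Psi(qh)+C\beta.
\]
By Cauchy--Schwarz, $|\nabla v|^2\leq4v\,(|\nabla\chi_L|^2*V)$. Hence $[|\nabla q|^2]_R\leq CL^{-2}[V]_{2R}\leq C\beta^2$. Combining \eqref{eq:fixY}, \eqref{eq:smallv} and Lemma \ref{lemma:div}, we obtain
\[
\eps/2\leq C(\varphi^\alpha+\beta+R^{-1})\leq C(2c_0\eps+R^{-1}).
\]
This is impossible if $c_0$ is small and $R$ is large.
\end{proof}

\section{Lower bound}

We first show that Lemma \ref{lemma:div} is sharp. Let $\Lambda(s):=(1-|s|)_+$, and for $g\in\Hc$ define
\[
\Ec_wg(x):=\int\Ec g\big((1-w+ws)x\big)\Lambda(s)\,ds.
\]
Thus $\Ec_0=\Ec$. Positive values of $w$ will be used only in Proposition \ref{prop:man}.

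\begin{lemma}\label{lemma:beams}
There is $c_1>0$ such that, for $0<\varphi\leq1$ and $R\geq R_0(\varphi)$, some $g\in\Hc$ satisfies
\[
|g|^2\leq\varphi R^{d-1},\qquad
[\Psi(\Ec_wg)]_R\geq c_1\varphi^\alpha\quad\text{for all }0\leq w\leq\frac1{2R}.
\]
\end{lemma}

The plan is to add this wave to $f_\ell$ at a random position and to check that the law of $f_\ell$ hardly changes. We use the following fact. Let $f$ be a centered Gaussian field, and let $\mathsf h,\mathsf h'$ be i.i.d.\ random elements of its Cameron--Martin space, independent of $f$. By the Cameron--Martin formula, the density of the law of $f+\mathsf h$ with respect to that of $f$ has second moment $\E e^{\langle\mathsf h,\mathsf h'\rangle}$. So the total variation distance between the two laws satisfies
\begin{equation}\label{eq:tv}
d_{TV}(f+\mathsf h,f)^2\leq\E e^{\langle\mathsf h,\mathsf h'\rangle}-1.
\end{equation}

\begin{proposition}\label{prop:lower}
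For every $\mu\geq1$, we have $M_\ell(\mu\bar r_\ell)\geq c\,\mu^{-(d-1)\alpha}$ with probability tending to $1$.
\end{proposition}

\begin{proof}
Put $R=\ell\mu\bar r_\ell$ and $\varphi=\mu^{1-d}/2$, and take $g$ from Lemma \ref{lemma:beams}. Then $|g|^2\leq\frac12\log\ell$. Fix $x\in S^d$, identify $x^\perp$ with $\R^d$, and set
\[
Q_\omega(y):=(y\cdot x+i\,y\cdot\omega)^\ell,\qquad h:=\int g(\omega)Q_\omega\,d\sigma(\omega).
\]
The vector $x+i\omega$ is isotropic and $\overline{Q_\omega}=Q_{-\omega}$, so $h$ is a real spherical harmonic of degree $\ell$.

The Cameron--Martin inner product of $f_\ell$ is $n_\ell$ times the $L^2$ inner product of the uniform probability. Wick's formula shows that the Hermitian product $\langle Q_\omega,Q_{\omega'}\rangle$ is a positive multiple of $(1+\omega\cdot\omega')^\ell$, so it is nonnegative. Its integral in $\omega'$ does not depend on $\omega$. By \eqref{eq:laplace}, this integral is thus the squared norm of the reproducing kernel $y\mapsto G_\ell(x\cdot y)$, which is $1$. Schur's test gives $|h|\leq|g|$.

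By \eqref{eq:power}, $h(\exp_x(z/\ell))=\Ec g(z)+o(1)$ uniformly on $B_R$. Since $R\to\infty$ and $K$ vanishes at infinity, \eqref{eq:shift} shows that the defect of $f_\ell+h$ on $B(x,\mu\bar r_\ell)$ is at least $c_1\varphi^\alpha/2$ with probability tending to $1$.

Now let $O$ be Haar distributed on the orthogonal group and independent of $f_\ell$. The imbalance of $f_\ell+h\circ O$ has the same law as that of $f_\ell+h$. By Schur orthogonality, $\langle h,h\circ O\rangle$ has mean $0$ and second moment $|h|^4/n_\ell$. Using $e^t\leq1+t+t^2e^{|t|}$ and $n_\ell\geq\ell$, we find
\[
\E e^{\langle h,h\circ O\rangle}-1\leq\frac{|h|^4e^{|h|^2}}{n_\ell}\leq\frac{(\log\ell)^2}{\sqrt\ell}\longrightarrow0.
\]
By \eqref{eq:tv}, the lower bound on the imbalance passes to $f_\ell$.
\end{proof}

The symmetry of the sphere is not essential here. Let $\mathcal M$ be a closed smooth Riemannian $d$-manifold, and let $(\phi_j)$ be a real orthonormal basis of $L^2(\mathcal M)$ with $\Delta\phi_j=-\lambda_j^2\phi_j$. Fix $\delta>0$, let $T^\delta\leq\eta\leq T$, and let $N_T$ be the number of $\lambda_j$ in $[T-\eta,T]$. Put
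\[
f_T:=\sqrt{\frac{|\mathcal M|}{N_T}}\sum_{T-\eta\leq\lambda_j\leq T}a_j\phi_j,\qquad
\bar r_T:=\frac1T\min\Big\{(\log T)^{\frac1{d-1}},\Big(\frac{T\log T}\eta\Big)^{\frac1d}\Big\}.
\]
It is proved in \cite{MW} that $f_T$ is sign-balanced at scales much larger than $\bar r_T$. This scale is optimal too.

\begin{proposition}\label{prop:man}
For every $\mu\geq1$ there is $\eps>0$ such that, with probability tending to $1$ as $T\to\infty$, the defect of $f_T$ on some geodesic ball of radius $\mu\bar r_T$ is at least $\eps$.
\end{proposition}

\begin{proof}
Constants may now depend on $\mathcal M$. Put $r=\mu\bar r_T$ and $R=rT$. Choose $n\geq cr^{-d}$ disjoint balls of radius $r$, and identify each of them with $B_R$ by rescaled normal coordinates. Let $C_j$ be the covariance operator of $f_T$ on the $j$-th ball, acting on $L^2(B_R)$. Let $C_*$ be that of the stationary field $F_*$ whose spectral measure is the uniform probability on the annulus $1-\eta/T\leq|k|\leq1$. By H\"ormander's asymptotics for the spectral function \cite{Ho}, $N_T\asymp\eta T^{d-1}$, and the kernels of $C_j$ and $C_*$ differ uniformly by $O(1/\eta+R^2/T)$.

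Take $g$ from Lemma \ref{lemma:beams} and let $w=\frac12\min(\eta/T,1/R)$. The spectrum of $\Ec_wg$ lies in the annulus. In polar coordinates, one sees that its squared Cameron--Martin norm for $F_*$ is at most
\[
C|g|^2\frac{\eta}{Tw}\leq C\varphi R^{d-1}\max(1,R\eta/T)\leq C\varphi\mu^d\log T.
\]
Fix $\varphi$ so that this is at most $\frac14\log T$. Then on $B_R$ we have $\Ec_wg=C_*^{1/2}e$ for some $e\in L^2(B_R)$ with $\|e\|^2\leq\frac14\log T$.

Let $u_j:=C_j^{1/2}(C_j+T^{-1/4})^{-1}e$. Let $h_j$ be the Cameron--Martin element of $f_T$ that represents integration against $u_j$ over the $j$-th ball. Its restriction to that ball is $C_ju_j$. The spectral theorem gives
\[
|h_j|\leq\|e\|,\qquad\|u_j\|\leq T^{1/8}\|e\|,\qquad\|C_ju_j-C_j^{1/2}e\|\leq T^{-1/8}\|e\|.
\]
Also $\|C_j^{1/2}-C_*^{1/2}\|\leq\|C_j-C_*\|^{1/2}$. So on the $j$-th ball, $h_j-\Ec_wg\to0$ in $L^2(B_R)$, uniformly in $j$. The variance of $f_T$ tends to $1$ uniformly, and the covariance of $F_*$ vanishes at infinity uniformly in $\eta/T$. Hence, by \eqref{eq:shift}, the defect of $f_T+h_j$ on that ball is at least $c_1\varphi^\alpha/2$ with probability tending to $1$, uniformly in $j$.

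Since the balls are disjoint,
\[
\frac1n\sum_j\langle h_i,h_j\rangle^2\leq CT^{1/4}\|e\|^2\int_{\mathcal M}h_i^2\leq CT^{-3/4}\|e\|^4.
\]
Thus $n^{-2}\sum_{i,j}\exp\langle h_i,h_j\rangle\leq1+CT^{-1/8}\log T$. We conclude by applying \eqref{eq:tv} with $\mathsf h$ uniform among $h_1,\dots,h_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo}]
The lower bound is Proposition \ref{prop:lower}. For the upper bound, put $\eps=C_1\mu^{-(d-1)\alpha}$ with $C_1$ large. We may assume that $\eps<1$. For fixed $\mu'\geq\mu$ and large $\ell$, Proposition \ref{prop:upper} applied to $\pm f_\ell$ gives
\[
\Pb\big(|D_\ell(x,\mu'\bar r_\ell)|\geq2\eps\big)\leq2\ell^{-3d}.
\]
Moving $x$ by $\ell^{-2}$ changes this defect by $o(1)$. A union bound over a net of $O(\ell^{2d})$ points shows that $M_\ell(\mu'\bar r_\ell)\leq3\eps$ with probability tending to $1$.

Apply this to the finitely many values $\mu'=\mu(1+\eps)^j\leq\mu/\eps$, $j\geq0$. Multiplying a radius by a factor in $[1,1+\eps]$ changes a defect by at most $C\eps$. So $M_\ell(r)\leq C\eps$ for $\mu\bar r_\ell\leq r\leq\mu\bar r_\ell/\eps$. For larger $r$, the mean of $D_\ell(y,\mu\bar r_\ell)$ over $y\in B(x,r)$ differs from $D_\ell(x,r)$ by at most $C\mu\bar r_\ell/r\leq C\eps$, because only points within $\mu\bar r_\ell$ of the boundary contribute to the difference. The upper bound follows.

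If $r_\ell/\bar r_\ell\to\infty$, the upper bound applies with every $\mu$, and we get sign-balance. Otherwise $r_\ell\leq\mu\bar r_\ell$ along a subsequence for some $\mu\geq1$, and the lower bound rules it out.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo2}]
The upper bound is Proposition \ref{prop:upper}. For $\eps<c_1/2$, take $g$ from Lemma \ref{lemma:beams} with $\varphi=(2\eps/c_1)^{1/\alpha}$. By \eqref{eq:shift}, the Cameron--Martin formula and Cauchy--Schwarz, for large $R$
\[
\tfrac12\leq\Pb\big([\sgn(F+\Ec g)]_R\geq\eps\big)\leq e^{|g|^2/2}\,\Pb(D_R\geq\eps)^{1/2}.\qedhere
\]
\end{proof}

\begin{remark}
In \cite{MW}, the convergence $\sup_{r\geq\mu\bar r_\ell}M_\ell(r)\to0$ is stated for a single large constant $\mu$. Their concentration inequality provides a constant $\mu(\eps)$ for each tolerance $\eps$. Proposition \ref{prop:lower} shows that this dependence on $\eps$ is necessary.
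\end{remark}

\section{Proofs of the lemmas}

\begin{proof}[Proof of Lemma \ref{lemma:coupling}]
Let $\Gamma$ and $\Gamma'$ be the covariance operators of $f$ and $\Ec\xi$ on $L^2(B_R)$. By \eqref{eq:trunc}, their kernels differ by at most $\theta:=2R^{-2d}$ for large $R$. Realise the two fields as $\Gamma^{1/2}W$ and $\Gamma'^{1/2}W$ with the same white noise $W$, and put $S=\Gamma^{1/2}-\Gamma'^{1/2}$. Then $\|S\|\leq\theta^{1/2}$. Since $\tr\Gamma'\leq1$ and $\Gamma'$ has rank at most $\dim\Hc_R$,
\[
\E\|SW\|^2=\tr(\Gamma-\Gamma')-2\tr(S\Gamma'^{1/2})\leq\theta+2(\theta\dim\Hc_R)^{1/2}\longrightarrow0.
\]
For large $R$, Gaussian concentration gives $\Pb(\|SW\|^2\geq s)\leq\exp(-s/(8\theta))\leq\exp(-R^d)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:gauss}]
In this proof $C$ may depend on $C_0$. We use an integer $J$ and numbers $\delta>0$ and $1\leq L\leq R$, all chosen at the end. By \eqref{eq:AH}, $\E[u^2]_{2R}\leq C$.

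\medskip
\noindent\emph{Step 1: choice of $Y$.}
Let $\gamma_1,\dots,\gamma_J$ be independent copies of $F$, independent of $\xi$, and put $Y_j:=(u+\gamma_i/\delta)_{i\leq j}$. Given $\xi$, the law of $Y_j$ has relative entropy $j\delta^2|\xi|^2/2$ with respect to that of $(\gamma_i/\delta)_{i\leq j}$. Therefore
\begin{equation}\label{eq:info}
I(\xi;Y_j)\leq J\delta^2C_0R^{d-1}.
\end{equation}

At each point, $h_j:=\E(u\mid Y_j)$ is a martingale and $v_j:=\chi_L^2*\var(u\mid Y_j)$ is a nonnegative supermartingale. Let $\vartheta(s)=e^{-s}-1+s\geq0$. Then
\[
\E\,e^{-v_j}\vartheta(v_{j+1}-v_j)\leq\E(e^{-v_{j+1}}-e^{-v_j}).
\]
Summing over $j$, we find an index $0\leq j<J$ with
\[
\E\big[(h_{j+1}-h_j)^2+e^{-v_j}\vartheta(v_{j+1}-v_j)\big]_R\leq C/J.
\]
Write $Y,h,v$ for the objects of index $j$, and $Y',h',v',\gamma$ for those of index $j+1$. As $\vartheta(s)\geq c\min(s^2,|s|)$, we have
\begin{equation}\label{eq:pigeon}
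\E\big[\,|h'-h|+e^{-v}|v'-v|\,\big]_R\leq CJ^{-1/2}.
\end{equation}

\medskip
\noindent\emph{Step 2: chaos expansion.}
Fix $t\in\R$ and put $\tau=t/\delta$. Let $w$ be a $Y$-measurable complex field with $|w|\leq\mathbf 1_{B_R}$, and set
\[
a:=we^{itu},\qquad m:=\chi_L^2*a,\qquad z:=u+\gamma/\delta,\qquad\zeta:=u-h'.
\]
The fields $a$ and $m$ are independent of $\gamma$, bounded by $1$ and supported in $B_{2R}$. The generating function of the Hermite polynomials gives
\[
\tilde a:=we^{itz+\tau^2/2}=a\big(1+i\tau\gamma+\rho(\gamma)\big),\qquad
\rho:=\sum_{k\geq2}\frac{(i\tau)^k}{k!}H_k.
\]
The field $\tilde a$ is bounded and $Y'$-measurable, so $\E\int\zeta\tilde a=0$. Writing $b=a-m$, this reads
\begin{equation}\label{eq:orth}
\E\int\zeta a+i\tau\,\E\int\zeta m\gamma=-i\tau\,\E\int\zeta b\gamma-\E\int\zeta a\rho(\gamma).
\end{equation}

We show that the right-hand side is negligible. Since $\zeta=\Ec(\xi-\E(\xi\mid Y'))$, Cauchy--Schwarz gives, for any square integrable random field $U$ supported in $B_{2R}$,
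\begin{equation}\label{eq:dual}
\Big|\E\int\zeta U\Big|^2\leq C_0R^{d-1}\iint\E\big(U(x)\overline{U(y)}\big)K(x-y)\,dx\,dy.
\end{equation}
For $U=a\rho(\gamma)$, orthogonality of the chaoses yields $|\E U(x)\overline{U(y)}|\leq e^{\tau^2}K(x-y)^2$. The double integral is then at most $Ce^{\tau^2}R^d\int_{B_{2R}}|K|^3\leq C_\tau R^{d+1/2}$.

For $U=b\gamma$, the double integral equals $\E\int|\hat b|^2d(\sigma*\sigma)$. The measure $\sigma*\sigma$ is supported in $B_2$ and has density
\[
c\,|k|^{-1}(4-|k|^2)^{(d-3)/2}\leq C|k|^{-1}(2-|k|)^{-1/2}.
\]
Moreover $|\hat b(k)|\leq\min(2,L|k|)\,|\hat a(k)|$. By Plancherel's theorem, the region $|k|\leq2-1/R$ contributes at most $CLR^{1/2}\int|a|^2$. By \eqref{eq:trace}, the remaining shell contributes at most $CR^{1/2}\int|a|^2$. So this double integral is at most $CLR^{d+1/2}$.

In view of \eqref{eq:dual}, the right-hand side of \eqref{eq:orth} is bounded by $C_{\tau,L}R^{d-1/4}$.

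\medskip
\noindent\emph{Step 3: the remaining linear term.}
The field $\tilde m:=\chi_L^2*\tilde a$ is $Y'$-measurable, and at every point
\[
\E|\tilde m-m|^2\leq\iint\chi_L^2(x)\chi_L^2(y)\big|e^{\tau^2K(x-y)}-1\big|\,dx\,dy\leq C_\tau L^{-1/2}.
\]
Hence the best predictor $m':=\E(m\mid Y')$ also satisfies $\E|m-m'|^2\leq C_\tau L^{-1/2}$. We have $|m-m'|\leq2$, $\E\gamma^4=3$ and $\E[\zeta^2]_{2R}\leq C$. So H\"older's inequality gives
\[
\E\int|\zeta(m-m')\gamma|\leq C_\tau L^{-1/8}R^d.
\]
Next, $\tau\gamma=t(z-u)$, and $m'z$ is $Y'$-measurable. Therefore
\[
i\tau\,\E\int\zeta m'\gamma=-it\,\E\int m'\var(u\mid Y')=-it\,\E\int m\var(u\mid Y')=-it\,\E\int av'.
\]
Inserting this into \eqref{eq:orth}, we get
\[
\big|\E[\,we^{itu}(u-h'-itv')\,]_R\big|\leq C_\tau L^{-1/8}+C_{\tau,L}R^{-1/4}.
\]

Let $\Xi(t):=\E\big(e^{itu}(u-h-itv)\mid Y\big)$. On $B_R$, choose $w$ of modulus $e^{-v}$ with $w\,\Xi(t)\geq0$. Using \eqref{eq:pigeon}, we conclude that
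\begin{equation}\label{eq:stein}
\E\big[e^{-v}|\Xi(t)|\big]_R\leq C(1+|t|)J^{-1/2}+C_\tau L^{-1/8}+C_{\tau,L}R^{-1/4}.
\end{equation}
The constants are bounded for bounded $\tau$.

\medskip
\noindent\emph{Step 4: conclusion.}
At each point, $\Theta(t):=\E(e^{itu}\mid Y)$ solves the equation $\Theta'=(ih-tv)\Theta+i\Xi$. Since $v\geq0$, variation of constants gives
\begin{equation}\label{eq:char}
\big|\Theta(t)-e^{ith-t^2v/2}\big|\leq\int_{-|t|}^{|t|}|\Xi(s)|\,ds.
\end{equation}
Given $A\geq1$, choose a trigonometric polynomial $p$ with $|p|\leq2$ on $\R$ and $|p-\psi|\leq\beta/4$ on $[-A,A]$. Let $t_0$ bound its frequencies. We have $\E[u^2+h^2+v]_R\leq C$. Apply Markov's inequality to the events $|u|>A$, $|h+\sqrt v\,\mathsf N|>A$ and $v>A^2$, and apply \eqref{eq:char} where $v\leq A^2$. This bounds the expectation in the lemma by
\[
\frac\beta2+\frac C{A^2}+C_pe^{A^2}\sup_{|t|\leq t_0}\E\big[e^{-v}|\Xi(t)|\big]_R.
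\]
Choose $A$ with $C/A^2\leq\beta/4$, then $p$, and then $J$ large. Fix $\delta$ by $J\delta^2C_0=\beta$, so that \eqref{eq:info} gives the bound on the information. Finally take $L$ large, and then $R_0$ large. By \eqref{eq:stein}, these choices make the last term at most $\beta/4$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:rank}]
The first bound follows from \eqref{eq:AH} and Markov's inequality.

Let $d=2$ and let $P$ be the projection onto the span of the $e_i$, so that $\sum_i\Ec e_i(x)^2=|Pk_x|^2$. Divide the directions modulo $\pi$ into $100$ equal arcs. This splits $S^1$ into symmetric sets $I_1,\dots,I_{100}$. Put
\[
n_j(x):=|P(\mathbf 1_{I_j}k_x)|^2=\sum_i\Ec(\mathbf 1_{I_j}e_i)(x)^2.
\]
If at most two indices satisfy $n_j(x)\geq10^{-6}$, then $|Pk_x|\leq\sqrt{0.02}+0.1$, and so $x\notin Z$. Hence at each point of $Z$ there are two non-adjacent arcs with $n_jn_{j'}\geq10^{-12}$. For such arcs, $|\omega\wedge\omega'|\geq\sin(\pi/100)$ on $I_j\times I_{j'}$. Applying \eqref{eq:bil} to each of the $N^2$ terms of $n_jn_{j'}$, we get $\int n_jn_{j'}\leq CN^2$. The claim follows by summing over $j,j'$.
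\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:div}]
We write $\Psi(h)$ as a divergence plus a term that vanishes for plane waves. Define
\[
\Phi(u,p):=-\frac12\int_0^\pi\Psi(u\cos t+p\sin t)\,dt.
\]
This function and all its derivatives are bounded. Since $\Psi$ is odd, the substitution $t\mapsto\pi-t$ shows that $\Phi$ is odd in $p$, and
\[
p\Phi_u-u\Phi_p=-\tfrac12\big(\Psi(-u)-\Psi(u)\big)=\Psi(u).
\]
Oddness in $p$ has two consequences. First, $|\Phi/p-\Phi_p|\leq C\min(p,p^2)$ for $p>0$. Second, the map $X(u,y):=\Phi(u,|y|)\,y/|y|$ is smooth on $\R\times\R^d$, and it is bounded with bounded first derivatives.

Put $p=|\nabla h|$, $n=\nabla h/p$ and $Q=\Delta h-D^2h(n,n)$. Then $\dv n=Q/p$ and $n\cdot\nabla p=D^2h(n,n)=-h-Q$. Hence
\[
\dv X(h,\nabla h)=p\Phi_u-h\Phi_p+(\Phi/p-\Phi_p)Q=\Psi(h)+O\big(\min(p,p^2)|Q|\big).
\]
At critical points of $h$ the identity holds with no error term, by continuity. It holds in the same way for every constant multiple of $h$. So the chain rule gives, almost everywhere,
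\[
\big|\dv X(qh,q\nabla h)-\Psi(qh)\big|\leq C\min(p,p^2)|Q|+C(|h|+p)|\nabla q|.
\]

Now average over $B_R$. The divergence contributes $O(1/R)$, since $X$ is bounded. By \eqref{eq:AH}, $[h^2+p^2+Q^2]_R\leq C\varphi$. This handles the term containing $\nabla q$. It also gives $[p|Q|]_R\leq C\varphi$, which proves the lemma for $d\geq3$.

If $d=2$, then $Q=D^2h(n^\perp,n^\perp)$. So $p|Q|\leq|W_1|+|W_2|$, where $W_j:=\nabla h\wedge\nabla\partial_jh$. Each $W_j$ has the form considered in \eqref{eq:bil}, with
\[
|G(\omega,\omega')|\leq|\omega\wedge\omega'|\,|g(\omega)|\,|g(\omega')|.
\]
Thus $\int_{\R^2}W_j^2\leq C|g|^4\leq C\varphi^2R^2$, and
\[
[p^2|Q|]_R\leq[p^2]_R^{1/2}\,[p^2Q^2]_R^{1/2}\leq C\varphi^{3/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:beams}]
Let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis. In the plane of $\mathbf e_1,\mathbf e_2$, take unit vectors with $\omega_1+\omega_2+\omega_3=0$, and unit vectors $\omega_j'\perp\omega_j$. Let $a,\kappa\in(0,1]$. When $d=2$, take $\kappa=1$ and omit below all terms involving coordinates of index $3$ or more.

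Let $s_2,\dots,s_d$ be independent with density $\Lambda$, and put
\[
k=s_2\omega_j'+\kappa^{-1}s_3\mathbf e_3+\sum_{i\geq4}s_i\mathbf e_i.
\]
For $R$ large in terms of $\kappa$, the point $k/R+\sqrt{1-|k|^2/R^2}\,\omega_j$ has a density $g_j$ with respect to $\sigma$, and $\int g_j^2d\sigma\leq C\kappa R^{d-1}$. Define $g\in\Hc$ by
\[
g(\omega):=-\frac a2\sum_{j=1}^3\big(g_j(\omega)+g_j(-\omega)\big).
\]
Then $|g|^2\leq Ca^2\kappa R^{d-1}$.

The Fourier transform $\hat\Lambda(t)=(\sin(t/2)/(t/2))^2$ takes values in $[0,1]$ and exceeds $0.9$ on $[-1,1]$. Uniformly for $y\in B_1$ and $0\leq wR\leq1/2$,
\[
\Ec_wg(Ry)=-\sum_{j=1}^3a_j(y)\cos\big((1-w)R\,\omega_j\cdot y\big)+O_\kappa(1/R),
\]
where
\[
a_j(y)=a\,\hat\Lambda(wR\,\omega_j\cdot y)\,\hat\Lambda(\omega_j'\cdot y)\,\hat\Lambda(y_3/\kappa)\prod_{i\geq4}\hat\Lambda(y_i).
\]
These amplitudes satisfy $0\leq a_j\leq a$ and $a_i\leq2a_j$, and their Lipschitz constants are bounded independently of $R$ and $w$.

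The three phases add up to zero, and $\omega_1,\omega_2$ are linearly independent. So the Riemann--Lebesgue lemma gives, as $R\to\infty$ and uniformly in $w$,
\[
[\Psi(\Ec_wg)]_R=[S]_1+o(1),\qquad S(y):=-\E\,\Psi\Big(\sum_ja_j(y)\cos\theta_j\Big).
\]
Here $\theta_1,\theta_2$ are independent uniform angles and $\theta_3=-\theta_1-\theta_2$. The sum $\sum_ja_j\cos\theta_j$ has mean $0$ and third moment $\frac32a_1a_2a_3$. Since $\Psi(u)=\sqrt{2/\pi}\,(u-u^3/6)+O(|u|^5)$,
\[
S=\tfrac14\sqrt{2/\pi}\,a_1a_2a_3+O(a_1^5)\geq c\,a_1^3,
\]
provided that $a$ is below an absolute constant. We have $a_1\geq ca$ on the part of $B_1$ where $|y_3|\leq\kappa$. Hence $[S]_1\geq ca^3\kappa$.

Let $a_0>0$ be a small constant. If $d=2$, take $a=a_0\sqrt\varphi$. If $d\geq3$, take $a=a_0$ and $\kappa=\varphi$. In both cases $|g|^2\leq\varphi R^{d-1}$ and $a^3\kappa=a_0^3\varphi^\alpha$, which proves the lemma.
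\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} S. Agmon and L. H\"ormander, Asymptotic properties of solutions of differential equations with simple characteristics, \emph{J. Analyse Math.} 30 (1976), 1--38.

\bibitem{CD} S. Chatterjee and A. Dembo, Nonlinear large deviations, \emph{Adv. Math.} 299 (2016), 396--450.

\bibitem{DF} H. Donnelly and C. Fefferman, Nodal sets of eigenfunctions on Riemannian manifolds, \emph{Invent. Math.} 93 (1988), 161--183.

\bibitem{EM} A. El Alaoui and A. Montanari, An information-theoretic view of stochastic localization, \emph{IEEE Trans. Inform. Theory} 68 (2022), 7423--7426.

\bibitem{El} R. Eldan, Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations, \emph{Geom. Funct. Anal.} 28 (2018), 1548--1596.

\bibitem{Ho} L. H\"ormander, The spectral function of an elliptic operator, \emph{Acta Math.} 121 (1968), 193--218.

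\bibitem{IS} Yu. I. Ingster and I. A. Suslina, \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}, Springer, 2003.

\bibitem{KM} S. Klainerman and M. Machedon, Space-time estimates for null forms and the local existence theorem, \emph{Comm. Pure Appl. Math.} 46 (1993), 1221--1268.

\bibitem{KWY} P. Kurlberg, I. Wigman and N. Yesha, The defect of toral Laplace eigenfunctions and arithmetic random waves, \emph{Nonlinearity} 34 (2021), 6651--6684.

\bibitem{MaW1} D. Marinucci and I. Wigman, The defect variance of random spherical harmonics, \emph{J. Phys. A} 44 (2011), 355206.

\bibitem{MaW2} D. Marinucci and I. Wigman, On nonlinear functionals of random spherical eigenfunctions, \emph{Comm. Math. Phys.} 327 (2014), 849--872.

\bibitem{MW} S. Muirhead and I. Wigman, Sign-balance of random Laplace eigenfunctions, arXiv:2604.22567 (2026).

\bibitem{NPS} F. Nazarov, L. Polterovich and M. Sodin, Sign and area in nodal geometry of Laplace eigenfunctions, \emph{Amer. J. Math.} 127 (2005), 879--910.

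\bibitem{Ro} M. Rossi, The defect of random hyperspherical harmonics, \emph{J. Theoret. Probab.} 32 (2019), 2135--2165.

\bibitem{Zy} A. Zygmund, On Fourier coefficients and transforms of functions of two variables, \emph{Studia Math.} 50 (1974), 189--201.

\end{thebibliography}

\end{document}
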